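\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{notation}[prop]{Notation}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\TS}{\overline{T}S}

\title{Model structures for derived $A$-infinity algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derived $A$-infinity algebras were introduced by Sagave to provide minimal models over a commutative ring. Cirici, Egas Santander, Livernet and Whitehouse defined $r$-homotopies and $E_r$-quasi-isomorphisms for these algebras, and predicted that the latter are the weak equivalences of a model category without limits. We prove this for every commutative ring and every $r\geq 0$, in both the bounded and the unbounded setting. The localization at $E_r$-quasi-isomorphisms is equivalent to the category of cofibrant algebras modulo $r$-homotopy. We show that all objects can be made fibrant and cofibrant exactly when $r=0$ and the ring is semisimple. We also show that $0$-homotopy is always an equivalence relation, whereas $r$-homotopy is in general neither symmetric nor transitive for $r\geq 1$.
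\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a field, the homotopy theory of $A_\infty$-algebras is particularly simple. Homotopy of morphisms is an equivalence relation, and every quasi-isomorphism has a homotopy inverse. Lef\`evre-Hasegawa~\cite[Th\'eor\`eme 1.3.3.1]{LH} accounted for these facts by showing that $A_\infty$-algebras form a \emph{model category without limits}, all of whose objects are fibrant and cofibrant. Vallette~\cite{Val} extended this to other operads.

To obtain minimal models over a commutative ring, Sagave~\cite{Sag} introduced derived $A_\infty$-algebras, or $dA_\infty$-algebras. Such an algebra has an underlying twisted complex, and hence a spectral sequence. For each $r\geq 0$, Cirici, Egas Santander, Livernet and Whitehouse~\cite{CELW} considered the class $\Ee_r$ of $E_r$-quasi-isomorphisms, and defined a notion of $r$-homotopy whose homotopy equivalences form a subclass $\Ss_r\subset\Ee_r$. They described the localization at $\Ss_r$. Adapting work of Grandis~\cite{Gra}, they also proved that $r$-homotopy is an equivalence relation when $r=0$ and the algebras are $(\NN,\ZZ)$-graded. In their introduction they state the expectation that $dA_\infty$-algebras form a model category without limits with weak equivalences $\Ee_r$.

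Model structures with these weak equivalences have since been found on several complete and cocomplete categories: filtered complexes and bicomplexes~\cite{CELW2, MR}, twisted complexes with strict morphisms~\cite{FGLW}, and filtered differential graded algebras~\cite{Bro}. Maes and Muro~\cite{MM} showed that homotopy classes of maps of differential graded algebras are represented by derived $\infty$-morphisms out of a minimal model. For $A_\infty$-categories over a ring, Ornaghi~\cite{Orn} constructed a model structure for strict functors. For general $A_\infty$-functors, Chen and Ornaghi~\cite{CO} constructed pullbacks along split surjections. To our knowledge the expectation of~\cite{CELW} has remained open, and so has its analogue for ordinary $A_\infty$-algebras over a ring.

\medskip

We prove the expected statement with no hypothesis on the ring, on $r$ or on the algebras (Theorem~\ref{main}). The category of $dA_\infty$-algebras is a model category without limits in which
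\begin{itemize}
\item the weak equivalences are the $E_r$-quasi-isomorphisms,
\item the fibrations are the morphisms $f$ such that $E_0(f)$ is a split surjection of bigraded modules and $E_i(f)$ is surjective for $1\leq i\leq r$,
\item the cofibrations are the retracts of explicit cellular extensions.
\end{itemize}
The same holds for $(\NN,\ZZ)$-graded algebras, where $E_i(f)$ is only required to be surjective in horizontal degrees at least $i$. It also holds for ordinary $A_\infty$-algebras (Corollary~\ref{ordinary}). We deduce that morphisms in the localization at $\Ee_r$ are $r$-homotopy classes of morphisms out of a cofibrant replacement (Theorem~\ref{hocat}).

The argument used over a field builds a lift one arity at a time, and it meets two obstacles here. Over a ring, the tensor powers of an algebra need not be projective. For $r\geq 1$, an $r$-contraction raises the filtration, so it cannot be used to correct the components of a morphism. (Compare~\cite{CS}, where minimal models on later pages are obtained by relaxing the filtration conditions on the operations.) Our method is to replace a lifting problem by one in which no morphism has components of arity at least two (Lemma~\ref{key}). Such problems can be solved by attaching free cells. The cells are modelled on the filtered extensions of Halperin and Tanr\'e~\cite{HT}, see also~\cite{CG}. The surjectivity conditions on the pages come from~\cite{CELW2,FGLW}. Combining split surjections with quasi-isomorphisms is in the spirit of Cole's mixed model structures~\cite{Cole}.

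We then determine which features of the classical theory survive. A model structure with weak equivalences $\Ee_r$ and with all objects fibrant and cofibrant exists if and only if $r=0$ and the ring is semisimple. The word ``split'' can be dropped from the definition of fibrations if and only if the ring is semisimple (Theorem~\ref{sharp}). Over any ring, $0$-homotopy is an equivalence relation without boundedness assumptions, and $0$-homotopy equivalences are detected on twisted complexes (Theorem~\ref{zero}). Both assertions fail for every $r\geq 1$ (Propositions~\ref{notequiv} and~\ref{noinverse}).

\medskip

Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:tc} treats fibrations of twisted complexes, and Section~\ref{sec:free} develops the lifting technique for algebras. The model structure and its homotopy category are the subject of Section~\ref{sec:model}. Section~\ref{sec:htp} contains the results on $r$-homotopy and the counterexamples.

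\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We fix a non-zero commutative unital ring $R$ and an integer $r\geq 0$. If $A=\{A_i^j\}$ is a $(\ZZ,\ZZ)$-bigraded $R$-module, an element $a\in A_i^j$ has \emph{weight} $i$ and \emph{degree} $|a|=j-i$. These are the horizontal and total degrees of~\cite{CELW}. We call $A$ \emph{bounded} if it vanishes in negative weights. We treat two cases at once. In the \emph{unbounded case} all bigraded modules are allowed, and in the \emph{bounded case} only the bounded ones.
\end{notation}

\subsection{Series and twisted complexes}

A \emph{series} $f:A\to B$ of degree $k$ is a formal sum $\sum_{m\geq 0}f^{(m)}$ of $R$-linear maps, where $f^{(m)}$ raises degree by $k$ and lowers weight by $m$. It is \emph{constant} if $f=f^{(0)}$. Series are composed and tensored by expanding the sums, with the Koszul sign rule for the degree alone. Direct sums of bigraded modules are coproducts for series, and a series into a direct sum is determined by its projections. A series of degree $0$ is \emph{split surjective} if it has a section which is a series. \emph{Split injective} is defined dually.

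\begin{lem}\label{split}
A series $f:X\to Y$ of degree $0$ is invertible, split surjective or split injective if and only if $f^{(0)}$ is. If $f$ is split surjective, there is an invertible series $X\cong Y\oplus N$ under which $f$ becomes the projection.
\end{lem}
\begin{proof}
Taking constant terms is a functor. A series with constant term $1$ is inverted by a geometric series. So if $f^{(0)}\sigma=1$, then $\sigma(f\sigma)^{-1}$ is a section of $f$, and dually for retractions. For the last claim put $N=\Ker f^{(0)}$. The series $(f,1-\sigma f^{(0)}):X\to Y\oplus N$ has invertible constant term.
\end{proof}

A \emph{twisted complex} is a bigraded module with a series $d$ of degree $1$ such that $d^2=0$. Morphisms are series of degree $0$ commuting with $d$. If the split surjection in Lemma~\ref{split} is a morphism of twisted complexes, then $d$ restricts to $N$, which is the \emph{kernel} of $f$.

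Put $F_pA^n=\prod_{i\leq p}A_i^{n+i}$. A series induces maps $F_pA\to F_pB$. Any sum $\sum_{k\geq 0}x_k$ with $x_k\in F_{p-k}A^n$ converges, and series commute with such sums. Omitting the degree from the notation, the spectral sequence of a twisted complex is given by
\begin{equation}\label{pages}
Z_i^p=\{x\in F_p\mid dx\in F_{p-i}\},\qquad E_0^p=F_p/F_{p-1},\qquad E_{i+1}^p=Z_{i+1}^p\big/\big(Z_i^{p-1}+dZ_i^{p+i}\big).
\end{equation}
A morphism $f$ is an \emph{$E_r$-quasi-isomorphism} if $E_{r+1}(f)$ is an isomorphism.

\subsection{Derived $A_\infty$-algebras, sign conventions}

Let $S$ be the shift which lowers degree by one and preserves weight. Let $\TS A=\bigoplus_{n\geq1}(SA)^{\otimes n}$, with the deconcatenation coproduct $\Delta$.

\begin{defi}
A \emph{$dA_\infty$-algebra}, or just \emph{algebra}, is a bigraded module $A$ with a series $b:\TS A\to\TS A$ of degree $1$ which is a square-zero coderivation. A \emph{morphism} $f:A\to B$ is a series $\TS A\to\TS B$ of degree $0$ compatible with $\Delta$ and $b$. We write $\Aa$ for the category $dA_\infty(R)$ of all algebras in the unbounded case, and for its full subcategory $dA_\infty^b(R)$ of bounded algebras in the bounded case.
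\end{defi}

As usual, coderivations and coalgebra morphisms correspond to arbitrary families of components $b_n:(SA)^{\otimes n}\to SA$ and $f_n:(SA)^{\otimes n}\to SB$. For any coalgebra morphism $f$, the series $bf-fb$ is a coderivation along $f$, so it vanishes if its components do. Removing the shifts turns the $b_n$ into series $m_n:A^{\otimes n}\to A$ of degree $2-n$ satisfying the $A_\infty$ relations. Finite products of algebras are direct sums with componentwise operations.

The underlying twisted complex of $A$ is $U(A)=(A,m_1)$, and $U(f)$ is $f_1$ with the shift removed. We apply terminology for morphisms of twisted complexes to morphisms of algebras by means of $U$. We call $f$ \emph{linear} if $f_n=0$ for all $n\geq 2$. This is weaker than being strict, since $f_1$ need not be constant.

Our category is the one studied in~\cite{CELW}. Indeed, \cite[Theorem 4.50]{CELW} identifies the latter, with no boundedness hypothesis, with the category of $A_\infty$-algebras whose operations and morphism components are families $(\varphi_i)_{i\geq0}$, where $\varphi_i$ lowers weight by $i$. In the proof of that theorem, families are composed and tensored by the rules $\sum(-1)^{i|\psi|}\varphi_i\psi_j$ and $\sum(-1)^{i|\psi|}\varphi_i\otimes\psi_j$, with the Koszul rule for bidegrees. These become our rules after the changes of sign
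\[
\varphi^{(m)}(a)=(-1)^{m|a|}\varphi_m(a),\qquad a\otimes a'\mapsto(-1)^{i|a'|}a\otimes a'\quad\text{for $a$ of weight $i$},
\]
which are those of the totalization functor~\cite[Proposition 3.11, Definition 4.38]{CELW}. In particular $f_1^{(0)}=E_0(f)$ is the map denoted $f_{01}$ there.

\subsection{Paths and $r$-homotopies}

A \emph{twisted dga} is an algebra with $m_2$ constant and $m_n=0$ for $n\geq3$. If $\Lambda$ is a twisted dga and $A$ is an algebra, then $\Lambda\otimes A$ is an algebra. Its differential is $d\otimes1+1\otimes d$, and for $n\geq 2$ its $n$-th operation is the tensor product of the $n$-fold product of $\Lambda$ with $m_n$. This is functorial in $A$, and in $\Lambda$ for constant linear morphisms~\cite[Propositions 5.3 and 5.4]{CELW}.

Let $\Lambda_r$ have basis $e_-,e_+$ in weight and degree $0$, and $u$ in weight $-r$ and degree $1$. Set $de_\pm=\pm u$, and let the non-zero products of basis elements be $e_\pm^2=e_\pm$ and $e_-u=ue_+=u$. The \emph{$r$-path} of $B$ is $P_r(B)=\Lambda_r\otimes B$. The coefficients of $e_\pm$ give linear morphisms $\partial^\pm:P_r(B)\to B$, with common section $\iota(x)=(e_-+e_+)\otimes x$.

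An \emph{$r$-homotopy} $f\simeq_r g$ between morphisms $A\to B$ is a morphism $H:A\to P_r(B)$ with $\partial^-H=f$ and $\partial^+H=g$. This relation is reflexive and compatible with composition. The class $\Ss_r$ of \emph{$r$-homotopy equivalences} consists of the morphisms which are invertible up to the equivalence relation generated by $\simeq_r$.

The same definitions apply to twisted complexes. There $H=e_-\otimes f+u\otimes h+e_+\otimes g$, where $h=\sum_{m\geq -r}h^{(m)}$ has degree $-1$ and $dh+hd=g-f$. By~\eqref{pages} this implies $E_{r+1}(f)=E_{r+1}(g)$. A twisted complex is \emph{$r$-contractible} if $0\simeq_r1$. For example, $\Ker\,\partial^-$ is $r$-contractible by means of $u\otimes x\mapsto e_+\otimes x$.

The $r$-path of a bounded algebra need not be bounded, and we correct this as follows. Between modules whose weights are bounded below, a series is simply an $R$-linear map of fixed degree which preserves all the $F_p$. For such a module $X$, let $\tau X$ be obtained by changing each weight $i$ to $\max(i,0)$, keeping degrees fixed. Since $\max(\sum i_k,0)\leq\sum\max(i_k,0)$, this defines a functor on twisted complexes and on algebras. It preserves finite direct sums and $r$-contractibility. We have $F_p\tau X=F_pX$ for $p\geq0$, and so
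\[
\Hom(A,\tau X)=\Hom(A,X)\quad\text{for bounded $A$.}
\]
In the unbounded case we let $\tau$ be the identity. In both cases we put $P(B)=\tau P_r(B)$. Then $r$-homotopies in $\Aa$ are morphisms to $P(B)$, and $\iota:B\to P(B)$ is an $E_r$-quasi-isomorphism.

\subsection{Model categories without limits}

\begin{defi}[cf.~\cite{LH}]
A \emph{model category without limits} is a category with a zero object and with classes of weak equivalences, fibrations and cofibrations, each containing the isomorphisms and closed under composition, such that the following hold. Here a fibration or cofibration is called \emph{trivial} if it is a weak equivalence.
\begin{enumerate}
\item[(M1)] The pullback of a fibration along any morphism exists.
\item[(M2)] Weak equivalences have the two-out-of-three property.
\item[(M3)] The three classes are closed under retracts.
\item[(M4)] A cofibration has the left lifting property with respect to a fibration if either is trivial.
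\item[(M5)] Every morphism factors as a trivial cofibration followed by a fibration, and as a cofibration followed by a trivial fibration.
\end{enumerate}
\end{defi}

\section{Twisted complexes and $r$-fibrations}\label{sec:tc}

In this section we express the conditions defining fibrations and trivial fibrations as lifting properties for elements. The arguments are variants of those given for filtered complexes in~\cite{CELW2}.

\subsection{Fibrations and trivial fibrations}

\begin{defi}\label{fib}
A pair of integers $(i,p)$ is \emph{admissible} if $1\leq i\leq r$ and, in the bounded case, $p\geq i$. A morphism $f$ of twisted complexes is an \emph{$r$-fibration} if it is split surjective and $E_i^p(f)$ is surjective for every admissible pair. It is a \emph{trivial $r$-fibration} if it is also an $E_r$-quasi-isomorphism.
\end{defi}

The section is not required to commute with $d$. Note that if a composite $fg$ is an $r$-fibration, then so is $f$.

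\begin{lem}\label{cycles}
A split surjective morphism $f$ is an $r$-fibration if and only if $Z_i^p(f)$ is surjective for every admissible pair.
\end{lem}
\begin{proof}
The condition is clearly sufficient. Conversely, $f$ is surjective on $Z_0^p=F_p$ because it has a section. If $(i+1,p)$ is admissible, then either $i=0$ or both $(i,p-1)$ and $(i,p+i)$ are admissible. The claim follows from~\eqref{pages} by induction on $i$.
\end{proof}

\begin{defi}
A \emph{lifting datum} for $f:X\to Y$ consists of integers $p,n$, a cocycle $x\in F_{p-r}X^{n+1}$, and an element $y\in F_pY^n$ with $dy=f(x)$. We denote it by $(x,y)$ and call $p$ its weight. A \emph{solution} is an element $z\in F_pX^n$ with $dz=x$ and $f(z)=y$.
\end{defi}

In the bounded case, data of negative weight are zero and will be ignored.

\begin{prop}\label{trivfib}
An $r$-fibration $f:X\to Y$ is trivial if and only if every lifting datum has a solution.
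\end{prop}
\begin{proof}
Suppose that solutions exist, and let $y\in Z_{r+1}^p(Y)$. Solving $(0,dy)$ in weight $p-r-1$ gives a cocycle $x\in F_{p-r-1}X$ with $f(x)=dy$. Solving $(x,y)$ in weight $p$ then lifts $y$ to $Z_{r+1}^p(X)$. So $E_{r+1}(f)$ is surjective.

Next let $x\in Z_{r+1}^p(X)$ satisfy $f(x)=y+dy'$, with $y\in Z_r^{p-1}(Y)$ and $y'\in Z_r^{p+r}(Y)$. Let $z\in Z_r^{p-1}(X)$ solve $(dx,y)$, and let $z'\in Z_r^{p+r}(X)$ solve $(x-z,y')$. Then $x=z+dz'$, so $E_{r+1}(f)$ is injective.

Conversely, let $f$ be trivial. We claim that $Z_r^p(f)$ is surjective for all $p$. By Lemma~\ref{cycles} we need only consider the bounded case with $0\leq p<r$. Then $Z_r^p=Z_{r+1}^p$, and $f$ is surjective on $E_{r+1}^p$, on $Z_r^{p+r}$ and, by induction on $p$, on $Z_r^{p-1}$. This proves the claim. By~\eqref{pages}, every $Z_{r+1}^p(f)$ is surjective too.

Let $(x,y)$ be a datum of weight $p$. Lifting $y$ to $Z_r^p(X)$ and subtracting, we may assume that $y=0$, and hence $f(x)=0$. Since $E_{r+1}^{p-r}(f)$ is injective, $x=x'+dz$ with $x'\in F_{p-r-1}X$ and $z\in F_pX$. Now $df(z)=-f(x')$, so $f(z)=f(w)$ for some $w\in Z_{r+1}^p(X)$. Put $z_0=z-w$. Then $f(z_0)=0$, and $x-dz_0$ is a cocycle in $F_{p-r-1}X$ which is killed by $f$. Repeating this step gives $z_k\in F_{p-k}X$ with $f(z_k)=0$ and
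\[
x-d(z_0+\dots+z_k)\in F_{p-r-k-1}X.
\]
The sum $\sum_k z_k$ is a solution.
\end{proof}

\begin{cor}\label{basechange}
The $r$-fibrations and the trivial $r$-fibrations are closed under composition, retracts and base change.
\end{cor}
\begin{proof}
The first two claims are immediate. By Lemma~\ref{split} we may write an $r$-fibration as a projection $X=Y\oplus N\to Y$. Its base change along $B\to Y$ is the projection $Q=B\oplus N\to B$, with the induced differential. We have $F_pQ=F_pB\times_{F_pY}F_pX$, so the conditions of Lemma~\ref{cycles} and Proposition~\ref{trivfib} pass to $Q\to B$.
\end{proof}

\subsection{Contractible covers}

We call a twisted complex $V$ \emph{$r$-projective} if morphisms out of $V$ lift along all $r$-fibrations.

\begin{lem}\label{cover}
For every twisted complex $Y$ there is an $r$-fibration $V\to Y$ such that $V$ is $r$-contractible and $r$-projective.
\end{lem}
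\begin{proof}
Let $D(Y)$ be the sum of the bigraded module $Y$ and a copy of it one degree higher, with $d$ the identity from the first summand to the second. Morphisms $D(Y)\to X$ correspond to series $Y\to X$ of degree $0$. Let $D_i^{p,n}$ have a basis consisting of an element $z$ of weight $p$ and degree $n$, and of $dz$, of weight $p-i$. Morphisms $D_i^{p,n}\to X$ correspond to elements of $Z_i^p(X)$ of degree $n$.

Let $V$ be the direct sum of $D(Y)$ and of one copy of $D_i^{p,n}$ for each admissible pair $(i,p)$, each $n$ and each element of $Z_i^p(Y)$ of degree $n$. It is bounded in the bounded case. Each summand is $r$-contractible, and is $r$-projective by Lemma~\ref{cycles}. The same lemma shows that the evident morphism $V\to Y$ is an $r$-fibration.
\end{proof}

\section{Linear morphisms and free extensions}\label{sec:free}

Free algebras have a universal property only for linear morphisms. In this section we show that this is enough to solve lifting problems in $\Aa$.

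\subsection{Reduction to linear morphisms}

The next two results are well known for $A_\infty$-algebras~\cite[\S1.3.3]{LH},~\cite{CO}. We give the proofs for series, because we need the explicit formulas.

\begin{lem}\label{straighten}
Let $f:A\to X$ and $q:X\to Y$ be morphisms of algebras.
\begin{enumerate}
\item If $\rho$ is a retraction of $f_1$, there is an isomorphism of algebras $\phi:X'\to X$ with $\phi_1=1$ and $\phi_n=f_n\rho^{\otimes n}$ for $n\geq2$. The morphism $\phi^{-1}f$ is linear.
\item If $q$ is split surjective, there is an isomorphism $\psi:X\to X'$ such that $q\psi^{-1}$ is linear.
\end{enumerate}
\end{lem}
\begin{proof}
The components in (1) define a coalgebra automorphism $\phi$ of $\TS X$, and $\phi\circ\overline T(f_1)=f$. Let $X'$ be $X$ with the coderivation $\phi^{-1}b\phi$. For (2), choose a section $\sigma$ of $q_1$, and put $\psi_1=1$ and $\psi_n=\sigma q_n$ for $n\geq2$. Then $\overline T(q_1)\circ\psi=q$, and we transport $b$ along $\psi$.
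\end{proof}

\begin{prop}\label{pullback}
Let $q:X\to Y$ be a split surjective morphism of algebras and let $g:B\to Y$ be any morphism. The pullback $Q=B\times_YX$ exists and is preserved by $U$. It can be chosen so that the projection $\pi:Q\to B$ is linear.
\end{prop}
\begin{proof}
By Lemmas~\ref{split} and~\ref{straighten} we may assume that $X=Y\oplus N$ and that $q$ is the linear projection. Let $Q=B\oplus N$, with linear projection $\pi$. Write $\pr_B$ and $\pr_N$ for the projections of a tensor coalgebra onto $SB$ and $SN$. Let $\tilde g:\TS Q\to\TS X$ be the coalgebra morphism determined by $q\tilde g=g\pi$ and $\pr_N\tilde g=\pr_N$. Looking at components, we see that this is a pullback among tensor coalgebras. We also see that a coderivation with values in $\TS Q$ vanishes if it is killed by both $\pi$ and $\tilde g$.

Define a coderivation $b^Q$ by $\pr_Bb^Q=\pr_Bb^B\pi$ and $\pr_Nb^Q=\pr_Nb^X\tilde g$. Then $\pi b^Q=b^B\pi$. The coderivation $\tilde gb^Q-b^X\tilde g$ is killed by $\pr_N$ and by $q$, so it is zero. Hence $(b^Q)^2$ is a coderivation killed by $\pi$ and $\tilde g$, and $Q$ is an algebra.

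Finally, let $\gamma$ be a coalgebra morphism into $\TS Q$ such that $\pi\gamma$ and $\tilde g\gamma$ are morphisms of algebras. Then $b^Q\gamma-\gamma b$ is killed by $\pi$ and $\tilde g$, so $\gamma$ is a morphism of algebras. Thus $Q$ is the pullback. By construction $U(Q)$ is the pullback of twisted complexes.
\end{proof}

\begin{lem}\label{key}
Let $j:A\to B$ be linear and split injective, and let $q:X\to Y$ be split surjective. Let $f:A\to X$ and $g:B\to Y$ satisfy $qf=gj$. Then $j$ factors into \emph{linear} morphisms
\[
A\xrightarrow{\ k\ }Q\xrightarrow{\ \pi\ }B
\]
with the following properties. The morphism $U(\pi)$ is a base change of $U(q)$. If $\pi$ has a section $s$ in $\Aa$ with $sj=k$, then there is a morphism $l:B\to X$ with $lj=f$ and $ql=g$.
\end{lem}
\begin{proof}
Form the pullback $(Q,\pi,\tilde g)$ with $\pi$ linear, and let $k:A\to Q$ be induced by $j$ and $f$. If $\rho$ is a retraction of $j_1$, then $\rho\pi_1$ is a retraction of $k_1$. Lemma~\ref{straighten} gives an isomorphism $\phi:Q'\to Q$ such that $\phi^{-1}k$ is linear. For $n\geq2$ we have
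\[
(\pi\phi)_n=\pi_1k_n(\rho\pi_1)^{\otimes n}=j_n(\rho\pi_1)^{\otimes n}=0,
\]
so $\pi\phi$ is still linear. Replace $(Q,k,\pi,\tilde g)$ by $(Q',\phi^{-1}k,\pi\phi,\tilde g\phi)$. Given $s$, take $l=\tilde gs$.
\end{proof}

\subsection{Free extensions}

\begin{prop}\label{free}
Let $A$ be an algebra. Let $L$ be a twisted complex with underlying module $A\oplus V$, whose differential restricts to that of $A$. There is an algebra $A\langle L\rangle$, bounded if $L$ is, with the following properties.
\begin{enumerate}
\item It contains $L$ as a subcomplex and as a bigraded direct summand, and the inclusion of $A$ is a linear morphism.
\item Let $X$ be an algebra. A morphism of twisted complexes $L\to U(X)$ whose restriction to $A$ is a linear morphism of algebras extends uniquely to a linear morphism $A\langle L\rangle\to X$.
\end{enumerate}
\end{prop}
\begin{proof}
Recall that the operad $A_\infty$ is free, as a graded non-symmetric operad, on generators $m_k$ for $k\geq2$. Let $\partial$ be its differential. An algebra is a twisted complex with operations $m_k$ such that
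\begin{equation}\label{ainf}
[d,m_k]:=dm_k-(-1)^km_kd_\otimes=\partial m_k,
\end{equation}
where $d_\otimes$ is the differential of the tensor power.

Consider planar rooted trees whose vertices have at least two inputs and whose leaves are coloured $A$ or $V$. Call such a tree \emph{reduced} if no vertex has only $A$-leaves as inputs. For the two trees without vertices, let $W_T$ be $A$ or $V$ according to the colour. If a reduced tree $T$ is obtained by grafting $T_1,\dots,T_k$ onto a vertex, put
\[
W_T=Rm_k\otimes W_{T_1}\otimes\dots\otimes W_{T_k},
\]
where the symbol $m_k$ has weight $0$ and degree $2-k$. Let $W$ be the direct sum of the $W_T$ over all reduced trees. On the summand $A^{\otimes k}$ of $W^{\otimes k}$, let $m_k$ be the operation of $A$. On every other summand $W_{T_1}\otimes\dots\otimes W_{T_k}$, let it be the evident isomorphism onto $W_T$.

We define $d$ on $W_T$ by induction on the number of vertices. On $A\oplus V$ it is the differential of $L$. On any other $W_T$ it is determined by imposing~\eqref{ainf} on $W_{T_1}\otimes\dots\otimes W_{T_k}$. Since $A$ is an algebra, \eqref{ainf} then holds on all of $W^{\otimes k}$. Both $[d,-]$ and $\partial$ are derivations for operadic composition, so
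\[
[d^2,m_k]=[d,\partial m_k]=\partial^2m_k=0.
\]
As $d^2$ vanishes on $L$, induction on trees gives $d^2=0$. We set $A\langle L\rangle=W$, and (1) holds.

For (2), the equations $fm_k=m_kf^{\otimes k}$ determine a unique extension $f$ to each $W_T$, and they hold on $A^{\otimes k}$ by assumption. Equation~\eqref{ainf} in $W$ and in $X$ gives $fd=df$, again by induction on trees.
\end{proof}

\begin{defi}\label{cellular}
Consider an inclusion $A\to A\langle L\rangle$ as above.
\begin{enumerate}
\item It is a \emph{trivial $r$-extension} if $L=A\oplus V$ as twisted complexes, where $V$ is $r$-contractible and $r$-projective.
\item It is an \emph{$r$-cell attachment} if $V$ is free on homogeneous elements $z_\lambda$, of weights $p_\lambda$, and $dz_\lambda\in F_{p_\lambda-r}A$ for all $\lambda$.
\end{enumerate}
An \emph{$r$-cellular extension} is a trivial $r$-extension $A\to A_0$ followed by a well-ordered sequence of $r$-cell attachments $A_\alpha\to A_{\alpha+1}$, with unions taken at limit ordinals.
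\end{defi}

Each step is the constant linear inclusion of a bigraded direct summand. Hence the unions are algebras, and linear morphisms out of a union are compatible families of linear morphisms. Moreover, every $r$-cellular extension is linear and split injective.

\begin{lem}\label{retract}
A trivial $r$-extension $j:A\to W$ has a retraction $\epsilon$ with $j\epsilon\simeq_r1_W$. In particular $j\in\Ss_r\subset\Ee_r$.
\end{lem}
\begin{proof}
Let $\epsilon$ be the linear extension of the projection $A\oplus V\to A$. An $r$-contraction of $V$ gives a morphism of twisted complexes $V\to P_r(V)\to P_r(W)$, whose two ends are zero and the inclusion. Together with $\iota j:A\to P_r(W)$, it extends to a linear morphism $H:W\to P_r(W)$. The uniqueness in Proposition~\ref{free} gives $\partial^-H=j\epsilon$ and $\partial^+H=1_W$.
\end{proof}

\begin{prop}\label{llp}
In $\Aa$, trivial $r$-extensions have the left lifting property with respect to $r$-fibrations, and $r$-cellular extensions have it with respect to trivial $r$-fibrations.
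\end{prop}
\begin{proof}
Let $j:A\to B$ be the extension. By Lemma~\ref{key} and Corollary~\ref{basechange}, we may suppose that $j=\pi k$, where $k:A\to Q$ and $\pi:Q\to B$ are linear and $\pi$ is an $r$-fibration, trivial in the second case. We construct a linear section $s$ of $\pi$ extending $k$.

On the trivial $r$-extension $A\langle A\oplus V\rangle$, define $s$ by $k$ and by a lift of $V\to U(B)$ along $U(\pi)$. Then $\pi s$ is the inclusion, by uniqueness. This proves the first claim.

For the second, suppose that $s$ has been defined on $A_\alpha$. For each new generator $z_\lambda$, the pair $(s(dz_\lambda),z_\lambda)$ is a lifting datum of weight $p_\lambda$ for $\pi$. It has a solution by Proposition~\ref{trivfib}. Send $z_\lambda$ to this solution and extend to $A_{\alpha+1}$ by Proposition~\ref{free}. Again $\pi s$ is the inclusion, by uniqueness. At limit ordinals we take the union.
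\end{proof}

\section{Derived $A_\infty$-algebras and $E_r$-quasi-isomorphisms}\label{sec:model}

We now construct the model structure and use it to describe $\Ho_r(\Aa)=\Aa[\Ee_r^{-1}]$.

\subsection{The model structure}

An \emph{$r$-cofibration} is a morphism of $\Aa$ which has the left lifting property with respect to all trivial $r$-fibrations.

\begin{teo}\label{main}
For every commutative ring $R$ and every $r\geq0$, the $E_r$-quasi-isomorphisms, $r$-fibrations and $r$-cofibrations make each of $dA_\infty(R)$ and $dA_\infty^b(R)$ into a model category without limits. Every object is fibrant. The $r$-cofibrations are the retracts of $r$-cellular extensions, and the trivial ones are the retracts of trivial $r$-extensions.
\end{teo}
\begin{proof}
Axiom (M1) follows from Proposition~\ref{pullback}. Axioms (M2) and (M3), closure under composition and the fibrancy of all objects are immediate.

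For (M5), we first reduce to factoring a linear morphism. Let $f:A\to B$ be arbitrary. Let $\Gamma=R[\varepsilon]/(\varepsilon^2)$ be the twisted dga of weight $0$ with $|\varepsilon|=-1$ and $d\varepsilon=1$. The algebra $\Gamma\otimes A$ is $0$-contractible as a twisted complex, and $\eta(a)=1\otimes a$ defines a split injective morphism. So $f$ is the composite
\[
A\xrightarrow{(f,\eta)}B\times(\Gamma\otimes A)\longrightarrow B
\]
of a split injective morphism and a trivial $r$-fibration. By Lemma~\ref{straighten}, $f$ is a linear morphism followed by a trivial $r$-fibration. We may therefore assume that $f$ is linear.

Choose $V\to U(B)$ as in Lemma~\ref{cover}, and put $A_0=A\langle A\oplus V\rangle$. Then $f$ extends to a linear morphism $q_0:A_0\to B$. It is an $r$-fibration, because its restriction to $V$ is one. By Lemma~\ref{retract} and Proposition~\ref{llp}, $A\to A_0$ is a trivial $r$-cofibration. This is the first factorization.

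For the second, we define linear morphisms $q_\alpha:A_\alpha\to B$ for $\alpha\leq\omega_1$, the first uncountable ordinal. Given $q_\alpha$, attach one $r$-cell $z$ of weight $p$ for each lifting datum $(x,y)$ of weight $p$, with $dz=x$ and $q_{\alpha+1}(z)=y$. At limit ordinals take unions. Then $A\to A_{\omega_1}$ is an $r$-cellular extension, and $q_{\omega_1}$ is an $r$-fibration since it extends $q_0$. An element of $F_pA_{\omega_1}$ has countably many homogeneous components, so it lies in $F_pA_\alpha$ for some $\alpha<\omega_1$. Hence every lifting datum for $q_{\omega_1}$ is a datum for some $q_\alpha$, and it is solved in $A_{\alpha+1}$. By Proposition~\ref{trivfib}, $q_{\omega_1}$ is trivial. Together with Proposition~\ref{llp}, this proves (M5).

Finally let $i$ be an $r$-cofibration. It lifts against the trivial $r$-fibration in its second factorization, so it is a retract of an $r$-cellular extension. If $i$ is trivial, then the $r$-fibration in its first factorization is trivial by (M2). So $i$ is a retract of a trivial $r$-extension, and it lifts against all $r$-fibrations by Proposition~\ref{llp}. This proves (M4) and the remaining assertions.
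\end{proof}

\begin{cor}\label{ordinary}
Over any commutative ring, $A_\infty$-algebras and $A_\infty$-morphisms form a model category without limits. The weak equivalences are the quasi-isomorphisms, and $f$ is a fibration if and only if $f_1$ is a split surjection of graded modules.
\end{cor}
\begin{proof}
These are the algebras concentrated in weight $0$. Take $r=0$ in the bounded case. Since $F_p=F_0$ for $p\geq0$, only lifting data of weight $0$ are needed. All the constructions above then remain in weight $0$.
\end{proof}

\subsection{The homotopy category}

We call $q:X\to Y$ an \emph{$r$-deformation} if $U(q)$ is isomorphic to the projection $Y\oplus N\to Y$ from a direct sum of twisted complexes, with $N$ $r$-contractible. Such a morphism is a trivial $r$-fibration.

\begin{lem}\label{horn}
If morphisms out of $A$ lift along all $r$-deformations, then $\simeq_r$ is an equivalence relation on $\Hom_\Aa(A,B)$ for every $B$.
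\end{lem}
\begin{proof}
For a finite ordered simplicial complex $K$, let $C(K)$ be its cochain algebra under the cup product, with $k$-cochains in weight $-rk$. This is a twisted dga, and for an edge it is $\Lambda_r$. Let $T$ be the triangle $012$, and let $K$ be the union of the edges $01$ and $02$. Two $r$-homotopies $f\simeq_rg$ and $f\simeq_rg'$ combine, component by component, to a morphism $A\to\tau(C(K)\otimes B)$.

The kernel of $C(T)\to C(K)$ is spanned by the cochains dual to $12$ and $012$, and $d$ sends the first to the second. It is therefore a contractible direct summand of the cochain complex $C(T)$. Weights are determined by degrees, so the splitting preserves weight and the contraction raises it by $r$. Thus $\tau(C(T)\otimes B)\to\tau(C(K)\otimes B)$ is an $r$-deformation. Lifting along it and restricting to the edge $12$ gives $g\simeq_rg'$. A reflexive relation with this property is symmetric and transitive.
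\end{proof}

\begin{lem}\label{pathlift}
Let $q:X\to Y$ be split surjective, and let
\[
q':P(X)\longrightarrow\Pi=P(Y)\times_{Y\times Y}(X\times X)
\]
be the induced morphism. Then $q'$ is split surjective, and for $r=0$ its kernel is a shift of the kernel of $q$. If $q$ is a trivial $r$-fibration, then so is $q'$.
\end{lem}
\begin{proof}
We may identify the underlying module of $\Pi$ with $X\oplus\tau(Ru\otimes Y)\oplus X$, and $U(q')$ with $1\oplus(1\otimes q_1)\oplus1$. This gives the first assertions.

Let $q$ be a trivial $r$-fibration and let $(i,p)$ be admissible. The middle component of $d(x,u\otimes y,x')$ is $u\otimes(q_1x'-q_1x-dy)$. Since $i\leq r$, and since $\tau$ does not change $F_p$ or $F_{p-i}$, we find
\[
Z_i^p(\Pi)=Z_i^p(X)\oplus \big(u\otimes Z_i^{p+r}(Y)\big)\oplus Z_i^p(X).
\]
The same formula holds for $P(X)$, with $X$ in place of $Y$. The pair $(i,p+r)$ is admissible, so $q'$ is an $r$-fibration by Lemma~\ref{cycles}. The morphism $\Pi\to P(Y)$ lies in $\Ee_r$ by Corollary~\ref{basechange}. So does $P(X)\to P(Y)$, and hence so does $q'$.
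\end{proof}

\begin{teo}\label{hocat}
Let $A,B\in\Aa$, with $A$ $r$-cofibrant. Then $\simeq_r$ is an equivalence relation on $\Hom_\Aa(A,B)$, and localization induces a bijection
\[
\Hom_\Aa(A,B)/\!\simeq_r\ \longrightarrow\ \Hom_{\Ho_r(\Aa)}(A,B).
\]
Consequently $\Ho_r(\Aa)$ is equivalent to the category of $r$-cofibrant algebras modulo $r$-homotopy, and every $E_r$-quasi-isomorphism between $r$-cofibrant algebras is an $r$-homotopy equivalence.
\end{teo}
\begin{proof}
The first claim follows from Lemma~\ref{horn}. Write $[A,B]$ for the quotient. The displayed map is well defined, since $\partial^-$ and $\partial^+$ are both left inverse to the weak equivalence $\iota$.

The functor $[A,-]$ sends a trivial $r$-fibration $q$ to a bijection. It is surjective by lifting along $q$, and injective by lifting along the morphism $q'$ of Lemma~\ref{pathlift}. It sends trivial $r$-extensions to bijections by Lemma~\ref{retract}. Every weak equivalence is a composite of morphisms of these two kinds, so $[A,-]$ factors through $\Ho_r(\Aa)$.

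We thus obtain a natural map $\Hom_{\Ho_r(\Aa)}(A,B)\to[A,B]$, given by $\alpha\mapsto\alpha_*[1_A]$. It is left inverse to the displayed map. The other composite is a natural endomorphism of $\Hom_{\Ho_r(\Aa)}(A,-)$ fixing $1_A$, and so is the identity. The remaining claims follow, since cofibrant replacements exist by (M5).
\end{proof}

\begin{cor}
The functor $\Ho_r(dA_\infty^b(R))\to\Ho_r(dA_\infty(R))$ is fully faithful.
\end{cor}
\begin{proof}
The complex $V$ constructed in the bounded case of Lemma~\ref{cover} is also $r$-projective in the unbounded sense. So the cofibrant replacements constructed in the bounded case are $r$-cofibrant in both categories. Now apply Theorem~\ref{hocat} to each.
\end{proof}

\section{Derived $A_\infty$-algebras and $r$-homotopy}\label{sec:htp}

In this section we examine what remains true without a cofibrancy assumption. The answers for $r=0$ and for $r\geq1$ are different.

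\subsection{The case $r=0$}

Here the classical induction on arity is available. See~\cite{LH} for fields, and~\cite{Orn2} for its use over a ring.

\begin{lem}\label{arity}
A split injective morphism $j:A\to B$ has the left lifting property with respect to every split surjective morphism whose kernel $N$ is $0$-contractible.
\end{lem}
\begin{proof}
By Lemmas~\ref{straighten} and~\ref{key}, we may suppose that $j=\pi k$, where $k$ and $\pi$ are linear and $\pi$ is split surjective with kernel $N$. We need a morphism $s$ with
\begin{equation}\label{section}
\pi s=1,\qquad sj=k.
\end{equation}
Choose a retraction $\rho$ of $j_1$, a section $\sigma$ of $\pi_1$, and a series $\kappa$ on $SN$ with $b_1\kappa+\kappa b_1=1$. The coalgebra morphism with the single component $k_1\rho+\sigma(1-j_1\rho)$ satisfies~\eqref{section}.

Let $s$ be any coalgebra morphism satisfying~\eqref{section}, and put $\delta=bs-sb$. Then $\pi\delta=0$, $\delta j=0$ and $b\delta+\delta b=0$. Suppose that $\delta_l=0$ for $l<n$. In arity $n$ these equations say that $\delta_n$ takes values in $SN$, that $\delta_nj_1^{\otimes n}=0$, and that $b_1\delta_n+\delta_nb_\otimes=0$. Here $b_\otimes$ is the differential of $(SB)^{\otimes n}$.

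Replace $s_n$ by $s_n-\kappa\delta_n$. This preserves~\eqref{section} and the vanishing of $\delta_l$ for $l<n$. It changes $\delta_n$ into
\[
\delta_n-b_1\kappa\delta_n+\kappa\delta_nb_\otimes=\delta_n-(b_1\kappa+\kappa b_1)\delta_n=0.
\]
Doing this for $n=1,2,\dots$ gives the required morphism.
\end{proof}

\begin{teo}\label{zero}
Let $A$ and $B$ be arbitrary objects of $\Aa$.
\begin{enumerate}
\item The relation $\simeq_0$ is an equivalence relation on $\Hom_\Aa(A,B)$.
\item A morphism $f:A\to B$ is a $0$-homotopy equivalence if and only if $U(f)$ is.
\item If $R$ is semisimple, then $f$ is a $0$-cofibration if and only if $E_0(f)$ is injective. In particular all objects are then $0$-cofibrant, and $\Ee_0=\Ss_0$.
\end{enumerate}
\end{teo}
\begin{proof}
Part (1) follows from Lemmas~\ref{horn} and~\ref{arity}.

For (2), suppose that $U(f)$ is a $0$-homotopy equivalence. By Lemma~\ref{retract} and the first factorization in Theorem~\ref{main}, we may assume that $f$ is split surjective, with kernel $N$. The complexes of series from $N$ to $N$, to $A$ and to $B$ form a short exact sequence, whose second map is a homotopy equivalence. So the first complex is acyclic, and $N$ is $0$-contractible. By Lemma~\ref{arity}, $f$ has a section $s$. By Lemmas~\ref{arity} and~\ref{pathlift}, the morphism
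\[
(\iota f,(sf,1)):A\longrightarrow P(B)\times_{B\times B}(A\times A)
\]
lifts to $P(A)$. Thus $sf\simeq_01$. The converse is clear.

For (3), let $N$ be the kernel of a trivial $0$-fibration. The complex $(N,d^{(0)})$ is acyclic, so it has a constant contraction $\kappa$ because $R$ is semisimple. The series $\alpha=d\kappa+\kappa d$ commutes with $d$ and has constant term $1$. Hence $\kappa\alpha^{-1}$ is a $0$-contraction of $N$. By Lemma~\ref{arity}, split injective morphisms are $0$-cofibrations. Conversely, $0$-cofibrations are split injective by Theorem~\ref{main}. Since $R$ is semisimple, Lemma~\ref{split} shows that $f$ is split injective exactly when $E_0(f)$ is injective. The equality $\Ee_0=\Ss_0$ follows from Theorem~\ref{hocat}.
\end{proof}

\subsection{The case $r\geq1$}

The following counterexamples are bounded twisted dgas which are free of finite rank over $R$.

\begin{prop}\label{notequiv}
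For $r\geq1$, the relation $\simeq_r$ is in general neither symmetric nor transitive.
\end{prop}
\begin{proof}
Let $A=Ra$, with $a$ of weight $0$ and degree $1$, and with all operations zero. Evaluating components on the tensor powers of $a$, a morphism from $A$ to a twisted dga $X$ is a sequence of elements $\xi_n\in F_0X^1$, for $n\geq 1$, with
\[
d\xi_n+\sum_{i+j=n}\xi_i\xi_j=0.
\]
Take $X=\Lambda_r\otimes B$ and $\xi_n=e_-\otimes f_n+u\otimes h_n+e_+\otimes g_n$. We see that an $r$-homotopy from $(f_n)$ to $(g_n)$ is a sequence of elements $h_n\in F_rB^0$ with
\begin{equation}\label{mc}
dh_n=g_n-f_n+\sum_{i+j=n}(h_ig_j-f_ih_j).
\end{equation}

Let $V$ have basis $x$ and $y=dx$, where $x$ has weight $r$ and degree $0$, and $y$ has weight $0$. Let $V'$ be a second copy, with basis $x',y'$. Let $B=V\oplus V'\oplus(V\otimes V')$, where the product of $v\in V$ by $v'\in V'$, in this order, is $v\otimes v'$, and all other products of summands vanish. Put $f=(-y,0,0,\dots)$ and $g=(y',0,0,\dots)$.

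Take $h_n=0$ for $n\geq2$, and $h_1=x$, $x'$ and $-x-x'$ respectively. By~\eqref{mc}, these choices give
\[
f\simeq_r0,\qquad 0\simeq_rg,\qquad g\simeq_rf.
\]
We claim that there is no $r$-homotopy from $f$ to $g$. As $xx'$ has weight $2r>r$, we have $F_rB^0=Rx\oplus Rx'$. For $n=1$, equation~\eqref{mc} forces $h_1=x+x'$. For $n=2$ it then requires $dh_2=xy'+yx'$, which does not lie in $d(F_rB^0)$.
\end{proof}

\begin{prop}\label{noinverse}
For $r\geq1$ there is a morphism $q:X\to Y$ such that $U(q)$ is an $r$-homotopy equivalence, but no morphism $Y\to X$ is an $E_r$-quasi-isomorphism.
\end{prop}
\begin{proof}
Let $X$ have basis $x,w$ in weight and degree $0$, and $z$ in weight $r$ and degree $-1$. Set $dz=w$ and $x^2=w$, and let all other differentials and products of basis elements vanish. Let $q$ be the quotient map onto $Y=Rx$. As a twisted complex, $X$ is the direct sum of $Y$ and the $r$-contractible complex $Rz\oplus Rw$.

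Let $g:Y\to X$ be a morphism, with $g_1(x)=\lambda x+\mu w$. The element $g_2(x,x)$ lies in $F_0X^{-1}=0$. So the relation in arity two reads $0=g_1(x)^2=\lambda^2w$. Thus $E_{r+1}(qg)$, which is multiplication by $\lambda$ on $R$, is not invertible.
\end{proof}

In particular $q\notin\Ss_r$. It is remarked after~\cite[Definition 5.11]{CELW} that $r$-homotopy equivalences are detected by $U$. By Theorem~\ref{zero} and Proposition~\ref{noinverse}, this holds precisely for $r=0$.

\subsection{Comparison with the classical model structure}

Theorem~\ref{main} differs from the theorem of Lef\`evre-Hasegawa in two ways: not all objects are cofibrant, and fibrations are required to split. Neither difference can be avoided.

\begin{teo}\label{sharp}
Consider structures of model category without limits on $\Aa$ with weak equivalences $\Ee_r$.
\begin{enumerate}
\item There is one in which every object is fibrant and cofibrant if and only if $r=0$ and $R$ is semisimple.
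\item There is one whose fibrations are all the morphisms $f$ such that $E_0(f)$ is surjective and $E_i^p(f)$ is surjective for all admissible pairs, if and only if $R$ is semisimple.
\end{enumerate}
\end{teo}
\begin{proof}
The conditions are sufficient by Theorems~\ref{main} and~\ref{zero}. We show that they are necessary.

(1) Suppose that all objects are fibrant and cofibrant. A weak equivalence $X\to Y$ is a trivial cofibration followed by a trivial fibration. The first has a retraction and the second has a section, so there is a weak equivalence $Y\to X$. Proposition~\ref{noinverse} now gives $r=0$.

Let $M$ be an $R$-module and let $X\to M$ be a projective resolution. Regard both as algebras of weight $0$ with $m_n=0$ for $n\geq 2$. A weak equivalence $M\to X$ yields maps $M\to X^0\to M$ whose composite is invertible. So every module is projective.

(2) Suppose that such a structure exists, and let $G\to M$ be a surjection of $R$-modules. We show that it splits. Place $G$, $M$ and $R$ in weight and degree $0$, with all operations zero. Factor the zero morphism $M\to R$ as a trivial cofibration $j:M\to X$ followed by a fibration $q:X\to R$. Choose $x\in X_0^0$ with $q_1^{(0)}(x)=1$. Since $M\to0$ is a fibration, $j$ has a retraction $\rho$.

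For a graded module $N$ of weight $0$, let $I(N)$ be the algebra with $b_n=0$ for $n\geq2$ such that $SI(N)$ is the complex $N'\xrightarrow{\cong}N$. Here $N'$ is a copy of $N$ one degree lower. A morphism $X\to I(N)$ is a morphism of twisted complexes $\TS X\to SI(N)$. By projection to $N$, these correspond naturally to arbitrary series $\TS X\to N$ of degree $0$.

Let $\pr$ denote the projection onto tensors of length one, and consider the series
\[
\theta=\big((\pr\circ\rho)\otimes(\pr\circ q)\big)\Delta:\ \TS X\longrightarrow SM\otimes SR.
\]
It defines a morphism $X\to I(SM\otimes SR)$, whose composite with $j$ is zero because $qj=0$. The morphism $I(SG\otimes SR)\to I(SM\otimes SR)$ is a fibration, since it is surjective on $E_0$ and all later pages vanish. By (M4), $\theta$ lifts to a series $\tilde\theta:\TS X\to SG\otimes SR$. Omitting shifts, we have $\theta^{(0)}(j_1^{(0)}(m)\otimes x)=m\otimes1$. Therefore
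\[
m\longmapsto\tilde\theta^{(0)}\big(j_1^{(0)}(m)\otimes x\big)
\]
is a section of $G\to M$.
\end{proof}

\appendix
\section{List of notation}

\begin{itemize}
\item $\Aa$ is $dA_\infty(R)$ in the unbounded case and $dA_\infty^b(R)$ in the bounded case.
\item $f^{(m)}$ is the term of a series which lowers weight by $m$, and $f_n$ is the arity $n$ component of a morphism of algebras.
\item $U$ is the underlying twisted complex functor.
\item $P_r(B)=\Lambda_r\otimes B$ is the $r$-path, and $P(B)=\tau P_r(B)$ is its version in $\Aa$.
\item $\Ee_r$ and $\Ss_r$ are the classes of $E_r$-quasi-isomorphisms and of $r$-homotopy equivalences.
\item $A\langle L\rangle$ is the free extension of Proposition~\ref{free}.
\end{itemize}

\begin{thebibliography}{CELW20}

\bibitem[Bro24]{Bro} J.~A. Brotherston, \emph{Monoidal model structures on filtered chain complexes relating to spectral sequences}, arXiv:2402.09207.

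\bibitem[CELW18]{CELW} J.~Cirici, D.~Egas Santander, M.~Livernet and S.~Whitehouse, \emph{Derived $A$-infinity algebras and their homotopies}, Topology Appl. \textbf{235} (2018), arXiv:1609.08077.

\bibitem[CELW20]{CELW2} J.~Cirici, D.~Egas Santander, M.~Livernet and S.~Whitehouse, \emph{Model category structures and spectral sequences}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), arXiv:1805.00374.

\bibitem[CG14]{CG} J.~Cirici and F.~Guill\'en, \emph{$E_1$-formality of complex algebraic varieties}, Algebr. Geom. Topol. \textbf{14} (2014), arXiv:1212.3955.

\bibitem[CO24]{CO} X.~Chen and M.~Ornaghi, \emph{A remark on fibrancy of $(A_\infty\mathrm{Cat},W^{A_\infty}_{\mathrm{qe}})$}, arXiv:2412.13347.

\bibitem[Col06]{Cole} M.~Cole, \emph{Mixing model structures}, Topology Appl. \textbf{153} (2006), 1016--1032.

\bibitem[CS20]{CS} J.~Cirici and A.~Sopena, \emph{Filtered $A$-infinity structures in complex geometry}, arXiv:2011.03989.

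\bibitem[FGLW22]{FGLW} X.~Fu, A.~Guan, M.~Livernet and S.~Whitehouse, \emph{Model category structures on multicomplexes}, Topology Appl. \textbf{316} (2022), arXiv:2001.10873.

\bibitem[Gra99]{Gra} M.~Grandis, \emph{On the homotopy structure of strongly homotopy associative algebras}, J. Pure Appl. Algebra \textbf{134} (1999), 15--81.

\bibitem[HT90]{HT} S.~Halperin and D.~Tanr\'e, \emph{Homotopie filtr\'ee et fibr\'es $C^\infty$}, Illinois J. Math. \textbf{34} (1990), 284--324.

\bibitem[LH03]{LH} K.~Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, Ph.D. thesis, Universit\'e Paris 7, 2003, arXiv:math/0310337.

\bibitem[MM21]{MM} J.~Maes and F.~Muro, \emph{Derived homotopy algebras}, arXiv:2106.14987.

\bibitem[MR19]{MR} F.~Muro and C.~Roitzheim, \emph{Homotopy theory of bicomplexes}, J. Pure Appl. Algebra \textbf{223} (2019), arXiv:1802.07610.

\bibitem[Orn25]{Orn} M.~Ornaghi, \emph{A model structure on the category of $A_\infty$-categories with strict morphisms}, arXiv:2506.22847.

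\bibitem[Orn26]{Orn2} M.~Ornaghi, \emph{The (right) homotopy between two $A_\infty$-morphisms}, arXiv:2610.13803.

\bibitem[Sag10]{Sag} S.~Sagave, \emph{DG-algebras and derived $A_\infty$-algebras}, J. Reine Angew. Math. \textbf{639} (2010), 73--105.

\bibitem[Val20]{Val} B.~Vallette, \emph{Homotopy theory of homotopy algebras}, Ann. Inst. Fourier \textbf{70} (2020), arXiv:1411.5533.

\end{thebibliography}

\end{document}
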